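\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sym}{\mathrm{sym}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of codimension one flexibility]{A Short Proof of the Flexibility of Codimension One $C^{1,\theta}$ Isometric Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inauen recently proved that short immersions of an $n$-dimensional Riemannian domain into $\R^{n+1}$ are uniform limits of $C^{1,\theta}$ isometric immersions for every $\theta<1/(2n-1)$. We give a short proof of this theorem. Each stage of our iteration is a single explicit perturbation which shrinks one row of the metric defect, and the rows are treated in cyclic order. All iterates are holomorphic near the domain, so their derivatives are controlled by Cauchy's inequalities. Neither iterated integration by parts nor K\"all\'en's iteration is needed.
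\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a Riemannian metric on the closure of a bounded open set $\Omega\subset\R^n$. A $C^1$ immersion $u:\bar\Omega\to\R^{n+1}$ is \emph{isometric} if
\[
Du^TDu=g,
\]
and \emph{short} if $Du^TDu\le g$ as quadratic forms. By the theorem of Nash and Kuiper \cite{Nash54,Kuiper}, every short immersion is a uniform limit of isometric ones. This fails in the class $C^2$, where curvature is an obstruction. One therefore asks for which $\theta$ the approximating maps can be taken in $C^{1,\theta}$.

\textbf{$C^{1,\theta}$ isometries: known results.}
Positively curved surfaces in $\R^3$ are rigid when $\theta>2/3$, by work of Borisov; see \cite{CDS}. Borisov also announced flexibility for analytic metrics and $\theta<1/(1+n+n^2)$ \cite{Borisov65,Borisov04}. Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} proved it in this range without analyticity. The range was enlarged to $\theta<1/5$ for $n=2$ by De Lellis, Inauen and Sz\'ekelyhidi \cite{DIS}, and then to $\theta<1/(1+n^2-n)$ by Cao, Hirsch and Inauen \cite{CHI}. The best exponent known at present is $1/(2n-1)$, due to Inauen \cite{Inauen}.

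\textbf{Higher codimension.}
Additional normal directions allow more regularity; see \cite{Nash56,Kallen} and, for recent results, \cite{Lewicka,LewickaLi}. Inauen and Lewicka \cite{InauenLewicka} showed in all codimensions how to transfer stage constructions from the Monge--Amp\`ere system to isometric immersions, also for H\"older continuous metrics.

\textbf{Main result.}
We give a new proof of \cite[Theorem 1.1]{Inauen}. That theorem is stated for $g\in C^2(\bar\Omega)$; our argument only uses that $g$ is Lipschitz.

\begin{theorem}\label{t:main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a smooth bounded open set, and let $g$ be a Lipschitz Riemannian metric on $\bar\Omega$. Let $\underline u\in C^1(\bar\Omega,\R^{n+1})$ be a short immersion, let $\varepsilon>0$, and let
\[
0<\theta<\frac1{1+2(n-1)}.
\]
Then there is an isometric immersion $u\in C^{1,\theta}(\bar\Omega,\R^{n+1})$ with $\|u-\underline u\|_0<\varepsilon$.
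\end{theorem}

\begin{remark}
Apart from textbook analysis, the only result we quote is the classical $C^1$ theorem of Nash and Kuiper (Theorem \ref{t:NK}). It provides the first iterate, and no quantitative form of it is needed.
\end{remark}

The next three subsections are an informal guide. The proof does not rely on them.

\subsection{The Nash iteration}
In the usual scheme, a stage writes the defect $g-Du^TDu$ as a sum of $n(n+1)/2$ rank-one matrices and adds one corrugation for each of them, at increasing frequencies. If a stage divides the defect by a large number $K$ and multiplies the bound for $D^2u$ by $K^N$, the iteration converges in $C^{1,\theta}$ for $\theta<1/(1+2N)$.

To reach $N=n-1$, Inauen sorts the corrugations into $n$ families, one for each row of the defect. Inside a family the frequency grows only by factors $K^{1/J}$, with $J$ large. The resulting errors are reduced by $J$ successive integrations by parts, which requires following their structure across three frequency scales. One further error is absorbed by an iteration in the style of K\"all\'en \cite{Kallen}. The full factor $K$ is then paid only $n-1$ times, on passing from one family to the next.

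\subsection{Novelties}
We keep the idea of working row by row, but make three changes.

\emph{A whole row is added at once.} We superpose $n$ plane waves whose frequencies are comparable and whose directions are close to a coordinate vector $e_i$. The interactions between the waves oscillate in the variable $x_i$. An explicit tangential term therefore cancels them in row $i$. What remains in the other rows is quadratic in the angle between the waves, and is harmless (Lemma \ref{l:profile}).

\emph{Each coordinate has its own scale.} We keep the defect close to a diagonal matrix $\mathrm{diag}(s_1^2,\dots,s_n^2)$ and measure errors in the entry $(j,k)$ against $s_js_k$. A stage divides a single $s_i$ by a large number $L$, and $i$ runs through $1,\dots,n$ cyclically. The perturbation has size $1/\nu$ and frequency $\nu s_j$ in the variable $x_j$. Let $p$ and $\mu$ be the values of $s$ and $\nu$ in the preceding stage, and let $\hat s$ be the next value of $s$. The main error in the entry $(j,k)$ is of order $(\mu/\nu)\,p_jp_k$. Since consecutive stages shrink \emph{different} coordinates, we have $p_j\le L\hat s_j$ for every $j$. So the choice $\nu\approx L^2\mu$ makes this error small compared with $\hat s_j\hat s_k$, and nothing needs to be known about its structure.

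\emph{The iterates are holomorphic.} They are defined on shrinking complex neighborhoods of $\bar\Omega$, on which we only estimate suprema. Thus the maps are never mollified, and there is no hierarchy of $C^k$ estimates.

Several ingredients come from earlier work. The small tangential corrector, and the splitting of a symmetric matrix into a part that it cancels and a lower block, are from \cite{CHI,Inauen}; they are modeled on the Monge--Amp\`ere construction of \cite{LewickaPakzad}. The general passage from that model to immersions is the subject of \cite{InauenLewicka}. Superpositions of waves of comparable frequency are standard for the Euler equations \cite{DS13}. Isett and Vicol \cite{IsettVicol} remove one component of the error per stage, in alternation, for active scalar equations. Borisov already used analyticity against the loss of derivatives (see \cite[Section 5.3]{DS17}). Approximating non-analytic data on shrinking complex domains is a technique of Moser \cite{Moser}, applied to isometric embeddings by Jacobowitz \cite{Jacobowitz}. We have not found in the literature the one-row perturbation with coordinate-dependent scales, from which the exponent is obtained here.

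\subsection{$C^{1,\theta}$ convergence}
After $q$ stages we have $s_j\approx L^{-q/n}$ and $\nu\approx L^{2q}$. The $q$-th perturbation has $C^{1,\theta}$ norm about
\[
\nu^{-1}(\nu s_j)^{1+\theta}\approx L^{q(2\theta-(1+\theta)/n)}.
\]
This is summable precisely when $\theta<1/(2n-1)$.

\subsection{Structure of the paper}
Section \ref{s:prelim} contains two standard facts on holomorphic functions. The perturbation is defined in Section \ref{s:step}, and Section \ref{s:stage} uses it to shrink one row of the defect. Theorem \ref{t:main} is proved in Section \ref{s:proof}.

\subsection{Notation}
The product $\xi\cdot\eta=\sum_j\xi_j\eta_j$ is bilinear, also for complex vectors. We write $|\cdot|$ for the Hermitian norm, $|\cdot|_\infty$ for the maximum norm, $\delta_{jk}$ for the Kronecker symbol, and $\sym(B)=\frac12(B+B^T)$. The norms $\|\cdot\|_0$ and $\|\cdot\|_{1,\theta}$ are those of $C^0(\bar\Omega)$ and $C^{1,\theta}(\bar\Omega)$. For an open subset $U$ of a complex coordinate space, $\Hol(U)$ denotes the holomorphic maps on $U$ (scalar, vector or matrix valued) which are real at real points.

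We extend $g$ to a bounded Lipschitz field of symmetric matrices on $\R^n$, and then to $\C^n$ by $g(z):=g(\Re z)$. This extension is continuous but in general not holomorphic. We fix $\rho\ge2$ with $2\rho^{-1}\Id\le g\le\frac12\rho\,\Id$ on $\bar\Omega$. Constants $C$ depend only on $n$, $\rho$ and the Lipschitz constant of $g$, and $X=O(Y)$ means $|X|\le CY$.

A \emph{weight} is a vector $s\in(0,\infty)^n$. Inequalities between weights are meant componentwise. To a weight $s$ we associate the open set
\[
\Omega[s]=\bigcup_{x\in\bar\Omega}\{z\in\C^n:\ |z_j-x_j|<1/s_j\text{ for }j=1,\dots,n\},
\]
which shrinks as $s$ increases. For a map $u$ with values in $\C^{n+1}$ we set
\begin{equation}\label{d:E}
E_{jk}(u,s)=\frac{g_{jk}-\partial_ju\cdot\partial_ku}{s_js_k}-\delta_{jk}.
\end{equation}
This symmetric matrix is the relative deviation of the defect from $\mathrm{diag}(s_1^2,\dots,s_n^2)$.

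\section{Preliminaries: Cauchy estimates and regularization}\label{s:prelim}

\begin{lemma}\label{l:cauchy}
Let $p$ be a weight and let $f$ be holomorphic with $|f|\le M$ on $\Omega[p]$. Then
\begin{equation}\label{e:cauchy}
|\partial_jf|\le CMp_j,\qquad|\partial_j\partial_kf|\le CMp_jp_k\qquad\text{on }\Omega[2p].
\end{equation}
If $\lambda\ge\max\{1,p_1,\dots,p_n\}$ and $0<\theta<1$, then $\|f\|_{1,\theta}\le CM\lambda^{1+\theta}$.
\end{lemma}

\begin{proof}
Every point of $\Omega[2p]$ is the center of a polydisc with radii $1/(2p_j)$ contained in $\Omega[p]$, so \eqref{e:cauchy} follows from Cauchy's inequalities. Let $x,y\in\bar\Omega$. If $|x-y|<1/(2\lambda)$, the segment from $x$ to $y$ lies in $\Omega[2p]$, and $|Df(x)-Df(y)|\le CM\lambda^2|x-y|$. Otherwise we use $|Df(x)-Df(y)|\le CM\lambda$. In both cases the bound is at most $CM\lambda^{1+\theta}|x-y|^\theta$.
\end{proof}

\begin{lemma}\label{l:smoothing}
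For every $r>0$ there is a symmetric matrix field $g^r\in\Hol(\C^n)$ such that $|g^r(z)-g(z)|\le Cr$ whenever $|\Im z|_\infty\le r$.
\end{lemma}

\begin{proof}
Let $G(z)=(\pi r^2)^{-n/2}e^{-z\cdot z/r^2}$ and $g^r(z)=\int_{\R^n}G(z-y)g(y)\,dy$. This is an entire function, real on $\R^n$. The identity $\int_{\R^n}G(z-y)\,dy=1$ holds for real $z$, hence for all $z$. If $x=\Re z$ and $|\Im z|_\infty\le r$, then $|G(z-y)|\le e^nG(x-y)$. Therefore
\[
|g^r(z)-g(x)|\le e^n\int_{\R^n}G(x-y)\,|g(y)-g(x)|\,dy\le Cr.\qedhere
\]
\end{proof}

\section{Step perturbation}\label{s:step}

\subsection{Preliminaries}
We first record that the normal vector and the dual tangent frame depend holomorphically on the differential. Consider the compact set
\[
\mathcal K=\{P\in\R^{(n+1)\times n}:\ \rho^{-1}\Id\le P^TP\le\rho\,\Id\}.
\]

\begin{lemma}[Normal and tangential maps]\label{l:frame}
There are an open neighborhood $\mathcal U$ of $\mathcal K$ in $\C^{(n+1)\times n}$ and bounded maps $\zeta,T\in\Hol(\mathcal U)$, with values in $\C^{n+1}$ and $\C^{(n+1)\times n}$, such that
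\begin{equation}\label{e:frame}
P^T\zeta(P)=0,\qquad\zeta(P)\cdot\zeta(P)=1,\qquad P^TT(P)=\Id.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set where $|P|^2<2n\rho$ and $\Re\det(P^TP)>\frac12\rho^{-n}$. Let $N(P)$ be the cross product of the columns of $P$, that is, the vector of its signed maximal minors. Then $P^TN=0$, and $N\cdot N=\det(P^TP)$ by the Cauchy--Binet formula. Take $\zeta=N/\sqrt{\det(P^TP)}$, with the principal square root, and $T=P(P^TP)^{-1}$.
\end{proof}

The next lemma provides the oscillatory functions. They produce a prescribed first row $a$, and change the other entries by less than the amount by which $a$ is allowed to vary.

\begin{lemma}[Oscillatory functions]\label{l:profile}
There is $\kappa=\kappa(n)\in(0,1)$ with the following property. Let
\[
\mathcal D=\{(a,t)\in\C^n\times\C^n:\ |a-e_1|_\infty\le2n\kappa,\ |\Im t|_\infty\le1\}.
\]
There are a scalar function $\Gamma$ and a $\C^n$-valued map $W$, of class $\Hol$ in a neighborhood of $\mathcal D$ and bounded on $\mathcal D$ together with their first derivatives, such that
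\[
Q_{jk}:=\partial_{t_j}\Gamma\,\partial_{t_k}\Gamma+\partial_{t_j}W_k+\partial_{t_k}W_j
\]
satisfies on $\mathcal D$
\begin{equation}\label{e:Q}
Q_{1k}=a_k\quad\text{for all }k,\qquad|Q_{jk}|\le\frac\kappa2\quad\text{for }j,k\ge2.
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma=8n^2\kappa$ and assume $\sigma\le1$. We use the directions
\[
\xi_1=e_1-\sigma(e_2+\dots+e_n),\qquad\xi_m=e_1+\sigma e_m\quad(2\le m\le n).
\]
Every $a\in\C^n$ can be written as $a=\sum_mb_m\xi_m$, where
\[
b_1=\frac1n\Big(a_1-\frac{a_2+\dots+a_n}{\sigma}\Big),\qquad b_m=b_1+\frac{a_m}\sigma\quad(2\le m\le n).
\]
On $\mathcal D$ we have $|a-e_1|_\infty\le\sigma/(4n)$, and hence $|b_m-\frac1n|\le\frac1{2n}$ for all $m$. So the principal roots $c_m=\sqrt{b_m}$ are holomorphic near $\mathcal D$, real for real $a$, and bounded by $1$ on $\mathcal D$. Define
\[
\Gamma(a,t)=\sqrt2\sum_{m=1}^n\frac{c_m}{m}\sin(m\,\xi_m\cdot t).
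\]
The product formula for cosines gives
\[
\nabla_t\Gamma\otimes\nabla_t\Gamma=\sum_{m=1}^nb_m\,\xi_m\otimes\xi_m+\sum_\alpha c_lc_m\cos(\eta^\alpha\cdot t)\,B^\alpha.
\]
Here $\alpha=(l,m,\pm)$ runs over all triples with $1\le l,m\le n$ except those of the form $(m,m,-)$, and
\[
\eta^\alpha=l\xi_l\pm m\xi_m,\qquad B^\alpha=\sym(\xi_l\otimes\xi_m).
\]
The first component $\eta_1^\alpha=l\pm m$ is a nonzero integer. We may therefore define $w^\alpha\in\R^n$ by
\[
w_1^\alpha=-\frac{B^\alpha_{11}}{2\eta^\alpha_1},\qquad w^\alpha_k=-\frac{B^\alpha_{1k}+w^\alpha_1\eta^\alpha_k}{\eta^\alpha_1}\quad(k\ge2).
\]
With this choice, the first row of $R^\alpha=B^\alpha+w^\alpha\otimes\eta^\alpha+\eta^\alpha\otimes w^\alpha$ vanishes. Setting
\[
W(a,t)=\sum_\alpha c_lc_m\sin(\eta^\alpha\cdot t)\,w^\alpha,
\]
we obtain
\[
Q=\sum_{m=1}^nb_m\,\xi_m\otimes\xi_m+\sum_\alpha c_lc_m\cos(\eta^\alpha\cdot t)\,R^\alpha.
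\]
Each $\xi_m$ has first component $1$, so the first row of $Q$ is $\sum_mb_m\xi_m=a$.

Now let $j,k\ge2$. The numbers $(\xi_m)_j$, $\eta^\alpha_j$, $B^\alpha_{1j}$ and $w^\alpha_j$ are $O(\sigma)$, and $B^\alpha_{jk}=O(\sigma^2)$. Also $\cos(\eta^\alpha\cdot t)=O(1)$ for $|\Im t|_\infty\le1$. The constants here depend only on $n$. Hence $|Q_{jk}|\le C(n)\kappa^2$ on $\mathcal D$, and we fix $\kappa$ so small that this is at most $\kappa/2$. The bounds on $\Gamma$, $W$ and their first derivatives follow from the formulas.
\end{proof}

From now on $\kappa$, $\Gamma$ and $W$ are fixed.

\subsection{The perturbation}
We use $\Gamma$ in the normal direction and $W$ in the tangential directions.

\begin{proposition}[Step]\label{p:step}
Let $\mu,\nu>0$, put $\tau=\mu/\nu$, and let $p,s$ be weights with
\begin{equation}\label{a:stepweights}
2\tau p_j\le s_j\le p_j\le\tau\qquad\text{for all }j.
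\end{equation}
Let $u,a\in\Hol(\Omega[\mu p])$, with values in $\C^{n+1}$ and $\C^n$, satisfy
\[
Du\in\mathcal U,\qquad|\partial_j\partial_ku|\le\mu p_jp_k,\qquad|a-e_1|_\infty\le2n\kappa.
\]
With $S=\mathrm{diag}(s_1,\dots,s_n)$, define $v=u+\phi$, where
\[
\phi(z)=\frac1\nu\Big(\Gamma\big(a(z),\nu Sz\big)\,\zeta(Du(z))+T(Du(z))\,S\,W\big(a(z),\nu Sz\big)\Big).
\]
Then $v\in\Hol(\Omega[\nu s])$. On $\Omega[\nu s]$ we have $|v-u|\le C/\nu$ and
\begin{equation}\label{e:induced}
\partial_jv\cdot\partial_kv=\partial_ju\cdot\partial_ku+s_js_k\,Q_{jk}\big(a(z),\nu Sz\big)+O(\tau p_jp_k).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{a:stepweights} we have $\tau\le\frac12$ and $\Omega[\nu s]\subset\Omega[2\mu p]$. For $z\in\Omega[\nu s]$, the point $(a(z),\nu Sz)$ lies in $\mathcal D$. Thus $\phi\in\Hol(\Omega[\nu s])$ and $|\phi|\le C/\nu$. All estimates below are on $\Omega[\nu s]$.

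The maps $a$, $\zeta=\zeta(Du)$ and $T=T(Du)$ are holomorphic and bounded by $C$ on $\Omega[\mu p]$. By \eqref{e:cauchy},
\[
\partial_ja,\ \partial_j\zeta,\ \partial_jT=O(\mu p_j).
\]
So the terms of $\partial_j\phi$ in which the derivative falls on $a$, $\zeta$ or $T$ are $O(\tau p_j)$. The term $s_jTS\,\partial_{t_j}W$ is also $O(\tau p_j)$, because $S=O(\tau)$. This leaves
\[
\partial_j\phi=s_j(\partial_{t_j}\Gamma)\,\zeta+O(\tau p_j).
\]
Since $\zeta\cdot\zeta=1$ and $s\le p$, it follows that
\begin{equation}\label{e:quadratic}
\partial_j\phi\cdot\partial_k\phi=s_js_k\,\partial_{t_j}\Gamma\,\partial_{t_k}\Gamma+O(\tau p_jp_k).
\end{equation}
Next, \eqref{e:frame} gives $\partial_ku\cdot\phi=\nu^{-1}s_kW_k(a(z),\nu Sz)$. Hence
\begin{equation}\label{e:linear}
\partial_j(\partial_ku\cdot\phi)=s_js_k\,\partial_{t_j}W_k+O(\tau p_jp_k).
\end{equation}
Finally, as in \cite{Nash56}, we use the product rule to write
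\begin{align*}
\partial_jv\cdot\partial_kv-\partial_ju\cdot\partial_ku
&=\partial_j\phi\cdot\partial_k\phi+\partial_j(\partial_ku\cdot\phi)+\partial_k(\partial_ju\cdot\phi)\\
&\qquad-2\,\partial_j\partial_ku\cdot\phi.
\end{align*}
The last term is $O(\tau p_jp_k)$ by the assumption on $\partial_j\partial_ku$. Inserting \eqref{e:quadratic} and \eqref{e:linear} yields \eqref{e:induced}.
\end{proof}

\section{Iterative proposition: Stage}\label{s:stage}

A stage consists of one step. In the following statement $p$, $s$ and $\hat s$ are the previous, the current and the next weight.

\begin{proposition}[Stage]\label{p:stage}
There is $C_*=C_*(n,g)\ge2$ with the following property. Let $L\ge C_*$, $\mu>0$ and $i\in\{1,\dots,n\}$. Let $p,s,\hat s$ be weights such that
\begin{gather}
\hat s_i=s_i/L,\qquad\hat s_j=s_j\ \text{ for }j\ne i,\qquad s\le p\le L\hat s,\label{a:weights}\\
p_j\le(C_*L^2)^{-1},\qquad\mu\hat s_j^{\,3}\ge C_*\qquad\text{for all }j.\label{a:sizes}
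\end{gather}
Suppose that $u\in\Hol(\Omega[\mu p])$, with values in $\C^{n+1}$, satisfies for all $j,k$
\begin{equation}\label{a:u}
|\partial_j\partial_ku|\le\mu p_jp_k,\qquad|E_{jk}(u,s)|\le n\kappa.
\end{equation}
Put $\hat\mu=C_*^2L^2\mu$. Then $\Omega[\hat\mu s]\subset\Omega[\mu p]$, and there is $v\in\Hol(\Omega[\hat\mu s])$ which satisfies on this set
\begin{gather}
|v-u|\le\mu^{-1},\qquad|\partial_j\partial_kv|\le\hat\mu s_js_k,\label{e:v}\\
|E_{jk}(v,\hat s)|\le
\begin{cases}
\kappa&\text{if }i\in\{j,k\},\\
|E_{jk}(u,s)|+\kappa&\text{otherwise.}
\end{cases}\label{e:newE}
\end{gather}
\end{proposition}

\begin{proof}
After permuting the coordinates we may assume $i=1$. We will apply Proposition \ref{p:step} with
\[
\tau=(C_*L^2)^{-1},\qquad\nu=\mu/\tau.
\]
Condition \eqref{a:stepweights} follows from \eqref{a:weights} and \eqref{a:sizes}, since $p\le Ls$ and $2\tau L\le1$. The constants $C$, including those in $O(\cdot)$, do not depend on $C_*$ or $L$. We choose $C_*$ large compared with them.

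\textbf{Step 1: $Du$ takes values in $\mathcal U$.}
For $x\in\bar\Omega$, \eqref{a:u} gives $Du(x)^TDu(x)=g(x)+O(\tau^2)$, so $Du(x)\in\mathcal K$ if $C_*$ is large. Every $z\in\Omega[\mu p]$ lies in a polydisc with radii $1/(\mu p_j)$ centered at such an $x$. Integrating along the segment from $x$ to $z$,
\[
|\partial_ku(z)-\partial_ku(x)|\le\sum_j\mu p_jp_k|z_j-x_j|\le n\tau.
\]
Since $\mathcal K$ is compact, $Du(z)\in\mathcal U$ if $C_*$ is large.

\textbf{Step 2: choice of $a$.}
Let $r=\max_j(\mu p_j)^{-1}$. From $p\ge\hat s$ and \eqref{a:sizes} we get $r\le C_*^{-1}\min_j\hat s_j^2$. Lemma \ref{l:smoothing} therefore gives
\begin{equation}\label{e:gr}
g^r_{jk}-g_{jk}=O(C_*^{-1}\hat s_j\hat s_k)\qquad\text{on }\Omega[\mu p].
\end{equation}
Define $a\in\Hol(\Omega[\mu p])$ by
\begin{equation}\label{d:a}
s_1s_k\,a_k=g^r_{1k}-\partial_1u\cdot\partial_ku-\hat s_1^2\delta_{1k}.
\end{equation}
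Then
\[
a_k-\delta_{1k}=E_{1k}(u,s)-L^{-2}\delta_{1k}+O(C_*^{-1}),
\]
so $|a-e_1|_\infty\le2n\kappa$ if $C_*$ is large. Let $v\in\Hol(\Omega[\nu s])$ be the map given by Proposition \ref{p:step}.

\textbf{Step 3: the new defect.}
Because $p\le L\hat s$, we have $\tau p_jp_k\le C_*^{-1}\hat s_j\hat s_k$. Thus \eqref{e:induced} becomes
\[
g_{jk}-\partial_jv\cdot\partial_kv=g_{jk}-\partial_ju\cdot\partial_ku-s_js_kQ_{jk}+O(C_*^{-1}\hat s_j\hat s_k).
\]
For $j=1$ we have $Q_{1k}=a_k$. By \eqref{d:a} and \eqref{e:gr}, the right side then equals $\hat s_1^2\delta_{1k}+O(C_*^{-1}\hat s_1\hat s_k)$. In other words,
\[
E_{1k}(v,\hat s)=O(C_*^{-1}).
\]
For $j,k\ge2$ we have $\hat s_j\hat s_k=s_js_k$, and so
\[
E_{jk}(v,\hat s)=E_{jk}(u,s)-Q_{jk}+O(C_*^{-1}),
\]
where $|Q_{jk}|\le\kappa/2$ by \eqref{e:Q}. This proves \eqref{e:newE} for large $C_*$.

\textbf{Step 4: second derivatives.}
On $\Omega[\nu s]$ we have $|v-u|\le C/\nu$, which is at most $1/\mu$ for large $C_*$. By \eqref{e:cauchy}, $|\partial_j\partial_k(v-u)|\le C\nu s_js_k$ on $\Omega[2\nu s]$. Moreover $|\partial_j\partial_ku|\le L^2\mu s_js_k\le\nu s_js_k$. Since $\hat\mu=C_*\nu$, we have $\Omega[\hat\mu s]\subset\Omega[2\nu s]\subset\Omega[\mu p]$, and \eqref{e:v} holds for large $C_*$.
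\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

The assumption on $\theta$ says that $2\theta<(1+\theta)/n$. We can therefore fix $L\ge C_*$ so large that
\begin{equation}\label{d:gamma}
\gamma:=(C_*^2L^2)^\theta\,L^{-(1+\theta)/n}<1.
\end{equation}

\subsection{Initial short immersion}
We use the classical theorem in the following form; see \cite{Nash54,Kuiper} or \cite[Chapter 21]{EM}.

\begin{theorem}[Nash--Kuiper]\label{t:NK}
Let $h$ be a smooth Riemannian metric on an open set $U\subset\R^n$, and let $f:U\to\R^{n+1}$ be a smooth immersion with $Df^TDf<h$. For every $\varepsilon'>0$ there is $v\in C^1(U,\R^{n+1})$ with $Dv^TDv=h$ and $|v-f|<\varepsilon'$ on $U$.
\end{theorem}

Multiply $\underline u$ by a constant slightly smaller than $1$, and approximate the result in $C^1(\bar\Omega)$ by a polynomial map. This gives $f$ with $\|f-\underline u\|_0<\varepsilon/4$ and $0<Df^TDf<g$ on $\bar\Omega$. Fix $0<d\le(C_*L^2)^{-1}$ such that $Df^TDf<g-d^2\Id$ on $\bar\Omega$. Then choose a smooth symmetric matrix field $h$ on $\R^n$ so close to $g-d^2\Id$ that
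\[
Df^TDf<h,\qquad|g_{jk}-d^2\delta_{jk}-h_{jk}|<\kappa d^2\qquad\text{on }\bar\Omega.
\]
The inequalities $0<Df^TDf<h$ persist on an open neighborhood $U$ of $\bar\Omega$. We apply Theorem \ref{t:NK} there with $\varepsilon'=\varepsilon/4$, and approximate the resulting map in $C^1(\bar\Omega)$ by a polynomial map $u_0$. Writing $s^0=(d,\dots,d)$, we obtain
\begin{equation}\label{e:u0}
\|u_0-\underline u\|_0<\frac\varepsilon2,\qquad|E_{jk}(u_0,s^0)|<\kappa\quad\text{on }\bar\Omega.
\end{equation}
The sets $\Omega[\mu_0s^0]$ shrink to $\bar\Omega$ as $\mu_0\to\infty$. By continuity we can fix
\begin{equation}\label{d:mu0}
\mu_0\ge\max\{4/\varepsilon,\ C_*L^5d^{-3}\}
\end{equation}
so large that
\begin{equation}\label{e:start}
|\partial_j\partial_ku_0|\le\mu_0d^2,\qquad|E_{jk}(u_0,s^0)|\le\kappa\qquad\text{on }\Omega[\mu_0s^0].
\end{equation}

\subsection{Iteration}
Let $i_0,i_1,i_2,\dots$ be the periodic sequence $1,2,\dots,n,1,2,\dots$. For $q\ge0$, let $s^{q+1}$ be the weight obtained from $s^q$ by dividing its $i_q$-th entry by $L$. We also set $s^{-1}=s^0$ and $\mu_q=(C_*^2L^2)^q\mu_0$. Each entry of $s^q$ has been divided $\lfloor q/n\rfloor$ or $\lceil q/n\rceil$ times, so
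\begin{equation}\label{e:sq}
dL^{-1-q/n}\le s^q_j\le dL^{1-q/n}\qquad(q\ge0).
\end{equation}
For every $q\ge0$, the parameters
\begin{equation}\label{e:choice}
(p,s,\hat s)=(s^{q-1},s^q,s^{q+1}),\qquad i=i_q,\qquad\mu=\mu_q
\end{equation}
satisfy \eqref{a:weights} and \eqref{a:sizes}. Indeed, since $n\ge2$, no entry is divided in two consecutive stages, which gives $s^{q-1}\le Ls^{q+1}$. Moreover $s^{q-1}_j\le d\le(C_*L^2)^{-1}$. Finally, by \eqref{e:sq}, \eqref{d:mu0} and $3/n\le2$,
\[
\mu_q(s_j^{q+1})^3\ge\mu_0d^3L^{2q-3-3(q+1)/n}\ge\mu_0d^3L^{-5}\ge C_*.
\]

\textbf{Claim.} Starting from $u_0$, repeated application of Proposition \ref{p:stage} with the parameters \eqref{e:choice} produces maps $u_q\in\Hol(\Omega[\mu_qs^{q-1}])$, $q\ge0$, which satisfy on their domains
\begin{equation}\label{e:claim}
|\partial_j\partial_ku_q|\le\mu_qs^{q-1}_js^{q-1}_k,\qquad e^q_{jk}:=\sup|E_{jk}(u_q,s^q)|\le n\kappa.
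\end{equation}

For $q=0$ this follows from \eqref{e:start}. Suppose that $u_0,\dots,u_q$ have been constructed. Then \eqref{e:claim} is the hypothesis \eqref{a:u}, so Proposition \ref{p:stage} yields a map $u_{q+1}$. By \eqref{e:v}, it satisfies the first bound in \eqref{e:claim} at level $q+1$.

For the second bound, fix $j,k$. By \eqref{e:newE}, for $0\le l\le q$ we have $e^{l+1}_{jk}\le e^l_{jk}+\kappa$, and $e^{l+1}_{jk}\le\kappa$ whenever $i_l=j$. Also $e^0_{jk}\le\kappa$. Since $j$ occurs among any $n$ consecutive terms of the sequence $(i_l)$, there is $m\ge0$ with $q+2-n\le m\le q+1$ and $e^m_{jk}\le\kappa$. Hence
\[
e^{q+1}_{jk}\le\kappa+(q+1-m)\kappa\le n\kappa,
\]
which proves the claim.

\subsection{Convergence}
By \eqref{e:v}, $|u_{q+1}-u_q|\le\mu_q^{-1}$ on $\Omega[\mu_{q+1}s^q]$. By \eqref{e:sq} and \eqref{d:mu0}, the number $\lambda_q=\mu_{q+1}dL^{1-q/n}$ is at least $1$ and bounds all entries of $\mu_{q+1}s^q$. Lemma \ref{l:cauchy} and \eqref{d:gamma} give
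\[
\|u_{q+1}-u_q\|_{1,\theta}\le C\mu_q^{-1}\lambda_q^{1+\theta}=C\mu_0^{-1}\lambda_0^{1+\theta}\,\gamma^q.
\]
Since $\gamma<1$, the restrictions of the $u_q$ to $\bar\Omega$, which are real valued, converge in $C^{1,\theta}(\bar\Omega,\R^{n+1})$ to a map $u$. By \eqref{d:E}, \eqref{e:claim} and \eqref{e:sq},
\[
|g_{jk}-\partial_ju_q\cdot\partial_ku_q|\le(1+n\kappa)\,s^q_js^q_k\longrightarrow0\qquad\text{on }\bar\Omega.
\]
Thus $Du^TDu=g$, and in particular $u$ is an immersion. Finally, by \eqref{e:u0} and \eqref{d:mu0},
\[
\|u-\underline u\|_0<\frac\varepsilon2+\sum_{q\ge0}\mu_q^{-1}\le\frac\varepsilon2+\frac2{\mu_0}\le\varepsilon.
\]
This proves Theorem \ref{t:main}.\qed

\end{document}
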